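\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cont}{c}
\newcommand{\Avar}{\mathcal A}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\poly}[1]{\mathbf{#1}}
\newcommand{\absorb}{\preceq}
\newcommand{\loc}{\leq_{\mathrm{loc}}}
\newcommand{\win}[1]{\langle #1\rangle}

\title[Finite basis thresholds for semirings of fixed order]
{Finite basis thresholds for varieties generated by all semirings of a fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

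\begin{abstract}
We consider the variety generated by all $n$-element semirings, where
addition is a semilattice operation, is commutative, or is unrestricted,
and where each of the constants $0$ and $1$ may or may not be named. In
all twelve settings this variety is finitely based exactly when
$n\leq2$, or $n=3$ and $0$ is named. In every other case it is contained
in no variety generated by a finitely based finite algebra, whether or
not that algebra is a semiring. It is inherently nonfinitely based
exactly when $n\geq6$, except that the threshold is $7$ for additively
idempotent semirings with $0$. The exception follows from a general
theorem: a finite additively idempotent semiring is inherently
nonfinitely based only if all Zimin words are minimal for it. This is
the converse of a result of Ren, Yue, and Zhou.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{semiring} we mean an algebra $(S,+,\cdot)$ with two
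associative operations that satisfy both distributive laws. We do not
assume that addition is commutative. If $(S,+)$ is a semilattice, then
$S$ is an \emph{ai-semiring}. For $\tau\subseteq\{0,1\}$, a
\emph{$\tau$-semiring} has the members of $\tau$ as constants, where $0$
is an additive identity and a multiplicative zero, and $1$ is a
multiplicative identity. For $n\geq1$, put
\begin{align*}
\Avar_n^\tau&=\Var\{S:S\text{ is a $\tau$-semiring},\ |S|=n,\
 (S,+)\text{ is a semilattice}\},\\
\VV_n^\tau&=\Var\{S:S\text{ is a $\tau$-semiring},\ |S|=n,\
 (S,+)\text{ is commutative}\},\\
\WW_n^\tau&=\Var\{S:S\text{ is a $\tau$-semiring},\ |S|=n\}.
\end{align*}
A locally finite variety, or a finite algebra generating it, is
\emph{inherently nonfinitely based} if no finitely based locally finite
variety contains it.

The constant-free case has received much attention. The varieties
$\Avar_2^\varnothing$ and $\VV_2^\varnothing$ are finitely based, by
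results of Shao and Ren~\cite{SR15} and of Wang, Wang, Li, and Yin
(see~\cite{WW26}). Wang, Ju, and Wang~\cite{WJW26} showed that
$\Avar_3^\varnothing$ and $\WW_3^\varnothing$ are not, and Yue and
Shao~\cite{YS26a} did the same for $\Avar_4^\varnothing$. A.~Wang and
L.~Wang~\cite{WW26} then proved that $\Avar_n^\varnothing$ and
$\VV_n^\varnothing$ are finitely based only for $n\leq2$, and that all
three constant-free varieties are inherently nonfinitely based for
$n\geq6$. They point out that their passage from $\Avar_n^\varnothing$
to $\VV_n^\varnothing$ does not cover constants or noncommutative
addition.

Two other recent results bear on the problem. Let $S_7=\{1,a,\infty\}$
be the ai-semiring with identity $1$ and multiplicative zero $\infty$ in
which $a^2=\infty$ and distinct elements have sum $\infty$. It is
nonfinitely based by~\cite{JRZ22}. Wang, Yin, and Wang~\cite{WYW26} and
Yue and Shao~\cite{YS26b} proved that so is every finite ai-semiring
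whose variety contains $S_7$; the latter paper also considers constants.
This accounts for all $\Avar_n^\varnothing$ with $n\geq3$ at once. Ren,
Yue, and Zhou~\cite{RYZ26} proved that a finite ai-semiring is
inherently nonfinitely based if all Zimin words are minimal for it.

We locate the thresholds for all three kinds of addition and all four
signatures.

\begin{theorem}\label{thm:main}
Let $\XX$ be one of $\Avar,\VV,\WW$, let $\tau\subseteq\{0,1\}$, and let
$n\geq1$.
\begin{enumerate}
\item The variety $\XX_n^\tau$ is finitely based if and only if
$n\leq2$, or $n=3$ and $0\in\tau$.
\item If $\XX_n^\tau$ is nonfinitely based, then so is every finite
algebra $A$ of the same signature with $\XX_n^\tau\subseteq\Var(A)$.
\item If $\XX=\Avar$ and $0\in\tau$, then $\XX_n^\tau$ is inherently
nonfinitely based if and only if $n\geq7$. Otherwise it is inherently
nonfinitely based if and only if $n\geq6$.
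\end{enumerate}
\end{theorem}

The proof rests on two theorems about arbitrary finite generators. The
first removes every hypothesis on the finite algebra from the result on
$S_7$ quoted above. We write $S^0$ for $S$ with a new element adjoined
as additive identity and multiplicative zero.

\begin{theorem}\label{thm:absolute}
Let $A$ be any finite algebra of signature $\{+,\cdot\}\cup\tau$. Let
$\mathcal U\subseteq\Var(A)$ be a variety that contains $S_7$ if
$0\notin\tau$, and $S_7^0$ if $0\in\tau$. Then $\mathcal U$ has no basis
in a bounded number of variables.
\end{theorem}

The second is the analogue for ai-semirings of Sapir's characterization
of inherently nonfinitely based finite semigroups~\cite{Sa87a}. The
Zimin words are $Z_1=x_1$ and $Z_{i+1}=Z_ix_{i+1}Z_i$. A word $w$ is
\emph{minimal} for an ai-semiring $R$ if $R$ satisfies $v+w\approx w$
for no word $v\ne w$.

\begin{theorem}\label{thm:zimin}
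A finite ai-semiring is inherently nonfinitely based if and only if
every Zimin word is minimal for it.
\end{theorem}

The ``if'' part is~\cite[Theorem~1.1]{RYZ26}. We prove the ``only if''
part, and only this part is used for Theorem~\ref{thm:main}.

For Theorem~\ref{thm:absolute} we follow the method of~\cite{WYW26},
which uses a random family of sets with private points. The additional
observation is that automata and transformation semigroups can take the
place of the semiring laws of $A$. The finite bases in
Theorem~\ref{thm:main}(1) come from derivations that involve boundedly
many summands at each step. For Theorem~\ref{thm:zimin} we turn one
inequality below a Zimin word into two identities involving sums, and
use them to express long words as sums of shorter ones.

Section~\ref{sec:prelim} collects notation and quoted facts.
Section~\ref{sec:absolute} proves Theorem~\ref{thm:absolute},
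Section~\ref{sec:small} supplies the finite bases, and
Section~\ref{sec:zimin} proves Theorem~\ref{thm:zimin}. The
classification is completed in Section~\ref{sec:class}.

\section{Preliminaries}\label{sec:prelim}

Our reference for universal algebra is~\cite{BS81}. A word $w$ has
length $|w|$ and content $\cont(w)$. In $\tau$-semirings every term
equals a \emph{polynomial}, that is, an ordered sum of words, called its
\emph{summands}. The empty word may be a summand only if $1\in\tau$, and
the sum may be empty only if $0\in\tau$. For a set $W$ of words,
$\poly f|W$ is the sum of those summands of $\poly f$ that lie in $W$,
in their original order. For a set $Y$ of letters, $W_Y$ is the set of
words with content in $Y$. For ai-semirings we identify polynomials with
sets of words, write $a\leq b$ for $a+b=b$, and abbreviate the identity
$\poly u+\poly v\approx\poly v$ to $\poly u\absorb\poly v$.

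\begin{lemma}\label{lem:padding}
Each variety $\XX_n^\tau$ is generated by a finite algebra. It contains
every $\tau$-semiring of order at most $n$ whose addition is of the
corresponding kind.
\end{lemma}
\begin{proof}
For the first assertion take the product of the generators, one from
each isomorphism class. For the second, $S^0$ has the same kind of
addition as $S$. Moreover, $S$ is a subalgebra of $S^0$ if
$0\notin\tau$, and a homomorphic image of $S^0$ if $0\in\tau$. Iterate.
\end{proof}

The identities of a finite algebra $A$ in at most $m$ variables have a
finite basis~\cite[Theorem~V.4.2]{BS81}. Hence $A$ is inherently
nonfinitely based if and only if, for every $m$, these identities hold
in some infinite finitely generated algebra.

Let $A_2^1$ and $B_2^1$ be the six-element monoids obtained by adjoining
an identity to the completely $0$-simple semigroups $A_2$ and $B_2$. In
both monoids,
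\begin{equation}\label{eq:sandwich}
sxs\in\{0,s\}\qquad\text{for all $x$ and all $s\ne1$}.
\end{equation}
We use the following results of Sapir~\cite{Sa87a,Sa87b}. For the second
see also~\cite{SV22}, and for the third see~\cite{Ja02,GV23}.

\begin{proposition}\label{prop:sapir}
\begin{enumerate}
\item A finite semigroup is inherently nonfinitely based if and only if
it satisfies no identity $Z_n\approx v$ with $v\ne Z_n$.
\item The finite semigroups that are not inherently nonfinitely based
form a class closed under finite direct products.
\item The inherently nonfinitely based semigroups of order at most six
are $A_2^1$ and $B_2^1$.
\end{enumerate}
\end{proposition}

\section{Finite algebras whose varieties contain
\texorpdfstring{$S_7$}{S7}}\label{sec:absolute}

Identify a finite set of letters with its product in the free
commutative monoid. A finite family of such sets is then a commutative
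polynomial. Call the family \emph{$M$-private} if, in every subfamily of
at most $M$ sets, each set has a letter belonging to none of the others.
The next lemma is essentially~\cite[Lemmas~3.1 and~3.2]{WYW26}; we give
a proof that allows constants.

\begin{lemma}\label{lem:stable}
Let $\poly F$ be a $2^m$-private family. Let $\Sigma$ consist of
identities in at most $m$ variables that hold in $S_7$ if $0\notin\tau$,
and in $S_7^0$ if $0\in\tau$. If $\poly F\approx\poly F+w$ follows from
$\Sigma$ in commutative ai-semirings with constants $\tau$, then
$w\in\poly F$.
\end{lemma}
\begin{proof}
First let $\poly E=\{E_1,\ldots,E_t\}\subseteq\poly F$ with
$1\leq t\leq2^m$, and suppose that $S_7\models q\absorb\poly E$ for a
commutative word $q$. We claim that $q\in\poly E$. Choose
$z_j\in E_j$ lying in no other member of $\poly E$. Assign $a$ to all
$z_j$ and $1$ to the other letters. Then $\poly E=a$, so $q=a$. Thus
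exactly one $z_i$ occurs in $q$, and it occurs once. For any letter $y$
other than the $z_j$, assign $a$ to $y$ and to those $z_j$ with
$y\notin E_j$, and $1$ elsewhere. Again $\poly E=a=q$. So $y$ occurs
once in $q$ if $y\in E_i$, and does not occur otherwise. Hence $q=E_i$.

A deduction step replaces $\poly l+\poly K\varphi(\poly s)$ by
$\poly l+\poly K\varphi(\poly t)$, where $\poly s\approx\poly t$ or its
reverse is in $\Sigma$, and $\poly l$ and $\poly K$ may be absent. It
suffices to show that $h\varphi(\poly s)\subseteq\poly F$ implies
$h\varphi(\poly t)\subseteq\poly F$ for every possibly empty word $h$.
After substituting $0$ for the variables with empty image, we may assume
that all images are nonempty. If $\poly s$ is now empty, so is
$\poly t$. Otherwise $\poly s\approx\poly t$ holds in $S_7$.

Choose one word $\psi(x)\in\varphi(x)$ for each variable $x$. The words
in $h\psi(\poly s)\subseteq\poly F$ have no repeated letter. Each is
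therefore determined by a set of variables, so there are at most $2^m$
of them. By the claim, $h\psi(q)\in\poly F$ for every $q\in\poly t$ and
every choice of $\psi$. In particular, a variable occurring twice in $q$
has only the empty word in its image. Every word of $h\varphi(q)$ thus
has the form $h\psi(q)$, and belongs to $\poly F$.
\end{proof}

In the next two lemmas, products and sums are bracketed from the left.

\begin{lemma}\label{lem:random}
Let $(A,\cdot)$ be a finite set with a binary operation, and let
$M\geq2$. For large $N$ there is an $M$-private family $\poly F$ of
proper subsets of $\{x_1,\ldots,x_N\}$ with the following property.
Under each valuation in $A$, the product $x_1\cdots x_N$ equals the
product of the letters of some member of $\poly F$, taken in some order.
\end{lemma}
\begin{proof}
Put $r=|A|$. Form the directed graph on $A\cup\{*\}$ with an edge
labelled $a$ from $s$ to $sa$ for each $a\in A$, where $*a=a$. A
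valuation determines a walk from $*$ to the value $s$ of
$x_1\cdots x_N$. Let $n_a$ be the number of letters with value $a$.

Split the edges of the walk into a simple path from $*$ to $s$ and
simple cycles. Keep the path, and keep $\lceil k/2\rceil$ copies of each
cycle that occurs $k$ times. The resulting multigraph uses the same
edges as the walk and has the same difference of outdegree and indegree
at every vertex. It therefore has an Euler trail from $*$ to $s$. The
number $k_a$ of labels $a$ on this trail satisfies
\[
n_a/2\leq k_a\leq\min(n_a,\ n_a/2+C),
\]
where the integer $C$ depends only on $A$. Any set containing exactly
$k_a$ letters of value $a$, for each $a$, can be ordered to have product
$s$. A largest coefficient $\binom{n_a}{k}$ is at least
$2^{n_a}/(N+1)$, and consecutive coefficients differ by a factor of at
most $N+1$. A uniformly random subset thus has the required counts with
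probability
\[
\prod_{a\in A}2^{-n_a}\binom{n_a}{k_a}\geq(N+1)^{-D},
\qquad D=r(C+1).
\]

Choose $T=(N+1)^{D+2}$ subsets independently and uniformly. The
probability that some valuation is served by none of them is at most
$r^N\exp(-(N+1)^2)$. The probability that one of them is covered by
$M-1$ others is at most $T^M(1-2^{-M})^N$. Both bounds tend to $0$. If
neither event occurs, the chosen sets form the required family.
\end{proof}

\begin{lemma}\label{lem:additive}
Let $(A,+)$ be a finite set with a binary operation, and let $t\geq1$.
There are additive terms $p(y_0,\ldots,y_t)$ and $q(y_1,\ldots,y_t)$,
each containing all its displayed variables, that take equal values in
$A$ whenever $y_0\in\{y_1,\ldots,y_t\}$.
\end{lemma}
\begin{proof}
Regard $y_1,\ldots,y_t$ as the projections in $A^{A^t}$. Let $T$ be the
finite semigroup generated by the maps $b\mapsto b+y_j$ on this set,
composed from left to right. Choose a word $e$ that contains all of
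$y_1,\ldots,y_t$ and represents an idempotent in the minimal ideal of
$T$. Then $eTe$ is a group, of order $k$ say, so $(ey_je)^k=e$ in $T$
for $1\leq j\leq t$. Let $p$ and $q$ be obtained from $y_1$ by adding,
one at a time, the letters of $(ey_0e)^k$ and of $e$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absolute}]
Suppose that $\mathcal U$ has a basis $\Sigma$ in at most $m\geq1$
variables. Take $N$ and $\poly F$ from Lemma~\ref{lem:random} with
$M=2^m$. Put $w=x_1\cdots x_N$, and let $u_1,\ldots,u_t$ be the products
of the members of $\poly F$ in all possible orders. By
Lemma~\ref{lem:additive}, $A$ satisfies
\[
p(w,u_1,\ldots,u_t)\approx q(u_1,\ldots,u_t).
\]
This identity therefore follows from $\Sigma$. In commutative
ai-semirings it reads $\poly F+w\approx\poly F$. Since
$w\notin\poly F$, this contradicts Lemma~\ref{lem:stable}.
\end{proof}

\section{The generators of orders two and three}\label{sec:small}

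In this section either $n=2$, or $n=3$ and $0\in\tau$. Put $d=n!$. A
\emph{generator} is one of the $n$-element algebras in the definition of
$\XX_n^\tau$, and an identity is \emph{valid} if it holds in all
generators. We write $kw$ for the sum of $k$ copies of $w$.

\subsection{The generators and their identities}

There are six two-element ai-semirings. Two have multiplication $xy=x$
or $xy=y$. In the others, denoted by $M,D,N,T$, the product $xy$ is
respectively $x+y$, $\min(x,y)$, the least element, and the greatest
element. A three-element ai-semiring with $0$ is a chain $0<a<b$. If
$a^2\ne0$, it has no zero divisors and is $S^0$ for one of the six
semirings above. If $a^2=0$, then $ab,ba\in\{0,a\}$, and either of
$ab=a$, $ba=a$ forces $b^2=b$. This gives six more algebras. Among
these, let $L_3$ be the one with $ab=ba=a$.

Suppose that addition is commutative but not idempotent. For $n=2$ the
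generator is a ring, or it has constant addition together with
semilattice or constant multiplication. For $n=3$ there are two
possibilities. The additive monoid may be $\{0,g,2g\}$ with
$3g\in\{0,g,2g\}$. Multiplication is then determined by $g^2$, and it is
either zero or without zero divisors. Otherwise the additive monoid is
$\{0,g,\infty\}$ with $2g=0$ and $\infty$ absorbing. Distributivity then
gives $\infty^2\in\{0,\infty\}$ and makes all other products zero.

Suppose finally that addition is not commutative. For $n=2$ it is
$x+y=x$ or $x+y=y$, and any semigroup can serve as the multiplicative
reduct. For $n=3$ one of these two laws holds on the nonzero elements.
If one product of nonzero elements is zero, distributivity makes all
products zero. So the generator has zero multiplication or has the form
$S^0$. We speak of \emph{left} and \emph{right} generators according to
the additive law.

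Every algebra in this list satisfies
\begin{equation}\label{eq:medial}
xyzt\approx xzyt,\qquad xy^2z\approx xy^4z.
\end{equation}

\begin{lemma}\label{lem:width}
For each $k$, finitely many valid identities imply all valid identities
with at most $k$ summands on each side.
\end{lemma}
\begin{proof}
Take such an identity. By~\eqref{eq:medial}, we may permute the interior
letters of each summand and reduce their multiplicities to at most $3$.
Set aside the at most $4k$ letters that begin or end a summand.
Partition the other letters by their vectors of multiplicities in the
summands; there are at most $4^{2k}$ classes. We may arrange that the
letters of a class $Y$ occur only in copies of one product
$\prod_{y\in Y}y$. If $|Y|>3$, replace this product by a product of
three new letters. A semigroup $S$ of order at most three has
$S^3=S^{|Y|}$, so the new identity is valid. It implies the old one by
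substitution. Up to renaming, only finitely many identities result.
\end{proof}

Below, ``boundedly many'' means at most an absolute constant. We write
$\poly f\sim\poly g$ if $\poly f\approx\poly g$ follows from the
$\tau$-semiring axioms and the valid identities with at most $k$
summands on each side, where $k$ is a sufficiently large absolute
constant. By Lemma~\ref{lem:width}, our task is to prove
$\poly f\sim\poly g$ for every valid identity.

Two words have the same \emph{type} if their contents agree and, when
$1\notin\tau$, both or neither is a single letter. For $n=2$, the only
\emph{window} is the set of all words. For $n=3$, the windows are the
sets $W_Y$ and, when $1\notin\tau$, the sets $Y$ of letters themselves.
Windows are unions of types and are closed under intersection. Let
$\win w$ be the least window containing $w$. For $n=3$, the words $u,v$
have the same type exactly when $\win u=\win v$.

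\begin{lemma}\label{lem:generators}
Let $S$ be a generator that is not an ai-semiring.
\begin{enumerate}
\item If addition is commutative and $u,v\in\win w$, then
$S\models u+v\approx u+v+dw$.
\item If addition is commutative and $S$ is not the field
$\mathbb F_3$, then words of the same type are equal in $S$.
\item If $S$ is a left (right) generator, then for each valuation there
is a window $W$ such that every polynomial $\poly f$ takes the value of
the first (last) summand of $\poly f|W$, or $0$ if there is none.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(1) is clear for $n=2$. Let $n=3$. The list shows that $w\ne0$
implies $u,v\ne0$, and that $w=\infty$ implies $u=\infty$. In each of
the four additive monoids, $u+v$ then absorbs $6w$. In~(2),
multiplication is either a semilattice operation, or $1\notin\tau$ and
the value of a word of length at least two depends only on its content.
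In~(3) there is nothing to prove for $n=2$. For $n=3$, let $Y$ be the
set of letters with nonzero value. Take $W=Y$ if multiplication is zero,
and $W=W_Y$ otherwise.
\end{proof}

\subsection{Changing boundedly many summands}

If all generators have commutative addition, call every summand
\emph{hidden}. Otherwise call a summand $w$ of $\poly f$ hidden if
$\poly f$ has a summand from $\win w$ on each side of it. In the latter
case the summands that are not hidden are exactly the first and last
summands of the polynomials $\poly f|W$, where $W$ is a window.

\begin{lemma}\label{lem:move}
Let $\poly f'$ arise from $\poly f$ by deleting boundedly many hidden
summands, or by replacing them with words of the same types. Suppose
that, after all but boundedly many unchanged summands are omitted,
$\poly f\approx\poly f'$ holds in the generators with commutative
addition. Then $\poly f\sim\poly f'$.
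\end{lemma}
\begin{proof}
This is immediate if $x+y\approx y+x$ is valid. Otherwise mark the
changed summands and those not omitted. For each changed summand $w$,
also mark the first and last summands of $\poly f|\win w$; these are not
hidden, so they are unchanged. Replace each maximal run of unmarked
summands by a new variable. The resulting identity has boundedly many
summands. It holds in generators with commutative addition by
hypothesis, and in the others by Lemma~\ref{lem:generators}(3).
\end{proof}

\begin{lemma}\label{lem:insert}
Suppose that $\Avar_n^\tau\models w\absorb\poly f$ and that
$\poly f|\win w$ has at least two summands. Insert $dw$ immediately
after the first of them. The resulting polynomial $\poly f'$ satisfies
$\poly f\sim\poly f'$.
\end{lemma}
\begin{proof}
We construct words $w_1,\ldots,w_s=w$ with two properties. First,
$\poly f|\win{w_i}$ has at least two summands. Second, in every ai
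generator, $w_i$ lies below the sum of boundedly many summands of
$\poly f$ and earlier words $w_j$. As there are boundedly many
generators, the choice of these may depend on the generator.
Lemmas~\ref{lem:generators}(1) and~\ref{lem:move} then allow us to
insert $dw_1,\ldots,dw_s$ as hidden summands, and afterwards to delete
$dw_{s-1},\ldots,dw_1$.

If $1\notin\tau$ and $w$ is a letter, evaluation in $N$ shows that $w$
is a summand of $\poly f$, and we take $s=1$. Exclude this case. Let
$u_1,\ldots,u_t$ be the summands of $\poly f|\win w$, numbered so that
$u_1$ is longest. Then $w\absorb u_1+\cdots+u_t$ holds in the ai
generators; for $n=3$, substitute $0$ for the letters outside
$\cont(w)$.

Begin the sequence with $m_2,\ldots,m_t$, where $m_i=u_1\cdots u_i$. We
have $m_i\absorb m_{i-1}+u_i$. Indeed, $xy\absorb x+y$ holds in every ai
generator other than $T$ and $T^0$. If one of these two is a generator,
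then $1\notin\tau$ and $|w|\geq2$. This forces $|u_1|\geq2$, so that
$m_i\absorb m_{i-1}$ holds there.

In $M$ or $M^0$, if it is a generator, we have $w\absorb m_t$. In every
other ai generator except $L_3$, the word $w$ lies below the sum of at
most two of the $u_i$. For the two-element algebras one summand
suffices: a summand with the first or last letter of $w$ in the two
projection cases, one with content in $\cont(w)$ for $D$, and $u_1$ for
$N$ and $T$. The same summand works after a zero is adjoined. In the
five remaining algebras with $a^2=0$, at most two valuations of
$\cont(w)$ make $w$ nonzero. Since the order is a chain, one summand
suffices for each. For $n=2$ we can now end the sequence with $w$.

Let $n=3$, and let $J$ be the set of letters occurring exactly once in
$w$. For $I\subseteq J$, obtain $w^I$ from $w$ by squaring the letters
of $I$. All ai generators satisfy $w^I\absorb w$, so the preceding
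bounds apply to $w^I$ outside $L_3$. In $L_3$, a nonzero value of $w^J$
forces all its letters to equal the identity $b$, so $w^J\absorb u_1$.
For $x\in J$, assign $a$ to $x$ and $b$ to the other letters. This shows
that some $u_{i(x)}$ contains $x$ at most once. Then
\[
L_3\models w^{I\setminus\{x\}}\absorb w^I+u_{i(x)}\qquad(x\in I).
\]
For if $x\ne a$, then $w^{I\setminus\{x\}}=w^I$. If $x=a$ and the left
side is nonzero, the other letters of $w$ equal $b$, and
$u_{i(x)}\geq a=w^{I\setminus\{x\}}$. So we complete the sequence by
passing from $w^J$ to $w^\varnothing=w$, one letter at a time.
\end{proof}

\subsection{The finite bases}

\begin{proposition}\label{prop:small}
If $n=2$, or if $n=3$ and $0\in\tau$, then $\XX_n^\tau$ is finitely
based.
\end{proposition}
\begin{proof}
Let $\poly f\approx\poly g$ be valid. Suppose first that $\XX=\Avar$.
For each summand $w$ of $\poly g$, evaluation in $D$ (and in $N$ if
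$1\notin\tau$) shows that $\poly f|\win w$ is nonempty.
Lemma~\ref{lem:insert}, applied to $\poly f+\poly f$, gives
$\poly f\sim\poly f+w$. Hence $\poly f\sim\poly f+\poly g$, and by
symmetry $\poly f\sim\poly g$.

Now let $\XX$ be $\VV$ or $\WW$. We modify $\poly f$ and $\poly g$
within their $\sim$-classes until they coincide. Steps~2 and~4 are
omitted if all generators have commutative addition.

\smallskip\noindent
\emph{Step 1: summands that are alone in their windows.}
Let $n=2$. If $0\notin\tau$, the generator with constant addition and
semilattice multiplication shows that both sides are words or neither
is. If $0\in\tau$, then $x\approx3x$ is valid, and $D$ shows that both
sides are empty or neither is. We may thus assume that each side has at
least two summands.

Let $n=3$, and let $W$ be a window. The numbers of summands of
$\poly f|W$ and $\poly g|W$ are equal or are both at least two. To see
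this, use the generator $\{0,g,2g\}$ with $3g=2g$, and assign $g$ to the
letters of $Y$ and $0$ to the rest. Take $g^2=g$ for $W=W_Y$, and
$g^2=0$ for $W=Y$. Suppose that $\poly f|\win w=w$. Then
$\poly g|\win w$ is a single word $w'$, and counting in $\win{w'}$ gives
$\win w=\win{w'}$. If $w\ne w'$, this window is $W_{\cont(w)}$, and
substituting $0$ outside $\cont(w)$ shows that $w\approx w'$ is valid.
Replace $w$ by $w'$. The same argument applies with the sides
interchanged. Call the types so treated \emph{solitary}.

In both cases, Lemma~\ref{lem:insert} now applies on either side to
every summand of $\poly f$ or $\poly g$ whose type is not solitary.

\smallskip\noindent
\emph{Step 2: first and last summands.}
Let $u,u'$ be the first summands of $\poly f|W$ and $\poly g|W$ for a
window $W$. If $W$ is a set of letters, the left generator with zero
multiplication gives $u=u'$. Otherwise $u\approx u'$ holds in every
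two-element semigroup, or in every two-element monoid if $1\in\tau$, by
evaluation in the corresponding left generator. So $u$ and $u'$ have the
same type, and they are equal in all left generators.

If $u\ne u'$, their type is not solitary. Insert $du'$ after $u$ and
apply
\[
u+u'+u'\approx u'+u+u',
\]
which is valid by Lemma~\ref{lem:generators}(3). This makes the first
summands of this type agree, and changes no last summand of a window.
Repeat for the other types, and proceed dually on the right. For every
window, the first summands on the two sides now agree literally, and so
do the last summands. Thus the summands that are not hidden agree.

\smallskip\noindent
\emph{Step 3: hidden summands.}
Fix a type that is not solitary. Let $U$ be the set of words of this
type occurring in $\poly f$ or $\poly g$. Let
$\delta\in(\mathbb Z/d\mathbb Z)^U$ be the difference of their
multiplicities as hidden summands on the two sides. For each prime
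$p\leq n$, partition $U$ by equality as functions on $\mathbb F_p$. The
sum of $\delta$ over each class is divisible by $p$. Indeed, distinct
monomial functions on $\mathbb F_p$ are linearly independent and
determine their contents. When $1\notin\tau$, the ring of order $p$ with
zero multiplication also counts each one-letter summand separately.

Since $d$ is squarefree, it follows that $\delta$ is a sum of vectors
$(d/p)(v-u)$, where $u,v\in U$ are equal on $\mathbb F_p$. For such a
pair,
\[
(d/p)u+dv\approx du+(d/p)v
\]
holds in every generator with commutative addition. This is clear for
ai-semirings. For the others use Lemma~\ref{lem:generators}(2), noting
that both sides vanish in $\mathbb F_3$ if $p=2$. After inserting $du$
and $dv$, we may apply this identity to hidden summands by
Lemma~\ref{lem:move}. We can therefore make $\delta=0$. Further
insertions make the multiplicities equal. If $x+y\approx y+x$ is valid,
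doing this for every type finishes the proof.

\smallskip\noindent
\emph{Step 4: the order of the summands.}
By Lemma~\ref{lem:move}, hidden summands of one type can be permuted. So
we may assume that, for each type, the two sides have identical
subsequences of that type. Match these subsequences in order. By Step~2,
the first summands of $\poly f|W$ and $\poly g|W$ are matched with each
other for every window $W$, and so are the last.

If the matching does not preserve order, it reverses two adjacent
summands $u,v$ of $\poly f$. Let $W$ be the least window containing
both. Then $u$ is not first and $v$ is not last in $\poly f|W$. Choose
summands $p,q\in W$ before $u$ and after $v$. Every window containing
$u$ and $v$ contains $p$ and $q$. By Lemma~\ref{lem:generators}(3),
\[
p+y+u+v+z+q\approx p+y+v+u+z+q
\]
is valid, where each of $y,z$ is a new variable or is absent. We may
therefore interchange $u$ and $v$. This changes no first or last summand
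of a window and lowers the number of inversions. Induction gives
$\poly f\sim\poly g$.
\end{proof}

\section{A necessary condition for inherent nonfinite basability}
\label{sec:zimin}

In this section there are no constants. Fix an ai-semiring $R$ of order
$r$ that satisfies $v\absorb Z_n$ for some $n$ and some word $v\ne Z_n$.
Choose $d\geq1$ with $R\models x^d\approx x^{2d}$. We find finitely many
identities of $R$ that define a locally finite variety.

The use of uniformly recurrent words for such problems is due to
Sapir~\cite{Sa87a}; see also~\cite{MS95,LV99}. Identities that prolong a
Zimin word on the right were used for semigroups and involution
semigroups in~\cite{MS95,Do10}. Inequality~\eqref{eq:double} below is
close to the condition by which Cano G\'omez and Pin~\cite{CP04} exclude
the language $(ab)^*$.

\subsection{Inequalities in local monoids}

For possibly empty words $u,u'$, write $u\loc u'$ if $u\leq u'$ holds
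identically in every monoid $eRe$ with $e^2=e$. This relation is
transitive and compatible with multiplication. It is preserved by
substitutions, including those that erase letters.

\begin{lemma}\label{lem:marker}
Let $u\loc u'$, and let $z$ be a word with $|z|\geq r$. If $\theta$
sends each letter to a word ending in $z$, then
$R\models z\theta(u)\absorb z\theta(u')$.
\end{lemma}
\begin{proof}
Fix a valuation. Either two nonempty prefixes of $z$ have the same
value, or these prefixes take all values in $R$. In both cases
$z=\alpha e\beta$ with $\alpha,\beta\in R$ and $e$ idempotent. Write
$\theta(y)=p_yz$, and evaluate $y$ in $eRe$ as $e\beta p_y\alpha e$. If
$\bar u$ and $\bar u'$ are the resulting values, then
$z\theta(u)=\alpha\bar u\beta\leq\alpha\bar u'\beta=z\theta(u')$.
\end{proof}

\begin{lemma}\label{lem:local}
There are $N$ and a word $P(x_1,\ldots,x_N)$ with a factor $x_1^d$ such
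that
\begin{equation}\label{eq:power}
P\loc Z_N.
\end{equation}
There is also a word $Q(b,c)$, in which the number of occurrences of $b$
is divisible by $d$, such that
\begin{equation}\label{eq:double}
(bc)^dc\,Q\loc(bc)^d.
\end{equation}
\end{lemma}
\begin{proof}
Replacing any extra letters by high powers of $x_1$, assume that
$\cont(v)\subseteq\cont(Z_n)$. Erase $x_1,x_2,\ldots$ in turn for as
long as the two words remain different, and rename the remaining
letters. We obtain $v\loc Z_n$, for a possibly smaller $n$, where $v$
arises from $Z_n$ by replacing each occurrence of $x_1$ with a
nonnegative power of $x_1$. At least one of the exponents, say $k$,
differs from $1$.

Suppose that $P_1tP_2\loc Z_N$, with all letters among
$x_1,\ldots,x_N$. Put $y_i=P_2x_{N+i-1}P_1$ for $2\leq i\leq n$. Then
\[
P_1v(t,y_2,\ldots,y_n)P_2
\loc P_1Z_n(t,y_2,\ldots,y_n)P_2\loc Z_{N+n-1},
\]
because the middle word is $Z_n(P_1tP_2,x_{N+1},\ldots,x_{N+n-1})$. The
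first word has the factor $P_1t^kP_2$. Now let $P\loc Z_N$ have a factor
$x_1^i$. If $k\geq2$, apply the observation with $t=x_1^i$. If $k=0$,
apply it to $Px_{N+1}P\loc Z_{N+1}$, with $t$ the factor between the two
copies of $x_1^i$. Either way we obtain a word below a Zimin word with a
factor $x_1^{2i}$. Starting from $P=Z_1$, we reach~\eqref{eq:power}.

Next, $b\,v(c,b,\ldots,b)\,bc\loc(bc)^l$ for some $l$. The left side
begins with $b$ and has a factor $bb$ or $cc$. If the first such factor
is $bb$, interchange $b$ and $c$, and multiply by $b$ on the left and by
$c$ on the right. In both cases we get $(bc)^jcQ_0\loc(bc)^{l'}$ with
$j\geq1$. Multiplication by suitable powers of $bc$ on both sides gives
$(bc)^dcQ_1\loc(bc)^d$. Taking $d$th powers gives~\eqref{eq:double}.
\end{proof}

\subsection{Two identities with sums}

\begin{lemma}\label{lem:prolong}
For $L=2r$, the semiring $R$ satisfies an identity
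\begin{equation}\label{eq:prolong}
Z_L(yZ_L)^d\approx Z_L(yZ_L)^d\,\poly t,
\end{equation}
where each word of $\poly t(y,x_1,\ldots,x_L)$ has length at least two
and begins with one of $x_2,\ldots,x_L$.
\end{lemma}
\begin{proof}
For $r\leq i<j\leq L$, define words $b,c$ by $Z_j=Z_ic$ and $yZ_L=bc$.
Both end in $Z_i$, as does $Z_L$, and $c$ begins with $x_{i+1}$. Put
$t_{ij}=c\,Q(b,c)$. By~\eqref{eq:double} and Lemma~\ref{lem:marker},
\[
R\models Z_L(yZ_L)^dt_{ij}\absorb Z_L(yZ_L)^d.
\]
Under any valuation, $Z_i=Z_j$ for some such pair. Right multiplication
by $c$ then fixes the value of every word ending in $Z_i$. So both sides
of the inequality for this pair have the value $Z_Lb^d$. Take
$\poly t=\sum t_{ij}$.
\end{proof}

\begin{lemma}\label{lem:expand}
For some $M$, the semiring $R$ satisfies an identity
\begin{equation}\label{eq:expand}
Z_M\approx V_1+\cdots+V_s,
\end{equation}
where each $V_j$ has the form $x_1\xi_1x_1\xi_2\cdots x_1$ with all
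$\xi_i\in\{x_2,\ldots,x_M\}$, and has as a factor the $d$th power of a
word containing $x_1$.
\end{lemma}
\begin{proof}
Take $P$ and $N$ from~\eqref{eq:power}, and put $M=r+rN$. For each
sequence $r\leq j_0<\cdots<j_N\leq M$, write $z=Z_{j_0}$ and
$Z_{j_i}=Z_{j_{i-1}}u_iZ_{j_{i-1}}$. Then
\[
Z_{j_N}=z\,Z_N(u_1z,\ldots,u_Nz).
\]
Replace this prefix of $Z_M$ by $z\,P(u_1z,\ldots,u_Nz)$. The resulting
word $V$ has the required form, and $R\models V\absorb Z_M$ by
Lemma~\ref{lem:marker}. Under any valuation, the words
$Z_{j_0},\ldots,Z_{j_N}$ have a common value for some sequence. For that
sequence $zu_iz=z$ for all $i$, and so $V=Z_M$. Summing over all
sequences gives~\eqref{eq:expand}.
\end{proof}

\begin{lemma}\label{lem:groups}
There is a finite set $\Gamma$ of identities of $(R,\cdot)$, including
$x^d\approx x^{2d}$, such that every group satisfying $\Gamma$ is
locally finite.
\end{lemma}
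\begin{proof}
The groups satisfying all identities of $(R,\cdot)$ form a locally
finite variety of groups. Its finite members divide finite powers of
$(R,\cdot)$, so it is generated by the product of the subgroups of $R$.
By the Oates--Powell theorem~\cite{OP64}, a variety generated by a
finite group is finitely based. Now apply compactness.
\end{proof}

\subsection{Local finiteness}

We use two combinatorial facts; see~\cite{LV99}. An infinite word is
\emph{uniformly recurrent} if each of its factors occurs in all
sufficiently long factors. First, every infinite factor-closed set of
words over a finite alphabet contains all factors of some uniformly
recurrent word. The second fact is the finite form of Brown's
lemma~\cite{Br71}. Given $s$ and a function $\ell$ on the positive
integers, there is $h$ such that every $s$-colouring of $\{1,\ldots,h\}$
has, for some $\delta$, a monochromatic increasing sequence of length
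$\ell(\delta)$ with consecutive differences at most $\delta$.

\begin{proposition}\label{prop:locfin}
Every finitely generated ai-semiring $S$ satisfying $\Gamma$,
\eqref{eq:prolong} and~\eqref{eq:expand} is finite.
\end{proposition}
\begin{proof}
Consider words over a finite generating set. Call a word
\emph{reducible} if it is equal in $S$ to a sum of shorter words. Every
element of $S$ is a sum of irreducible words, and factors of irreducible
words are irreducible. If $S$ is infinite, there is therefore a
uniformly recurrent word $\Omega$ whose factors are all irreducible. We
shall find a reducible factor.

\smallskip\noindent
\emph{Step 1: Zimin suffixes.}
There is $K$ with the following property. If $wa$ is a factor of
$\Omega$ of length $K$, where $a$ is a letter, then $w$ has a suffix
$\varphi(Z_L)$ in which $\varphi(x_1)$ is nonempty and
$\varphi(x_2),\ldots,\varphi(x_L)$ all begin with $a$. Indeed, let $s_1$
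be the last letter of $w$. Given a suffix $s_i$ of bounded length, the
factor $s_ia$ occurs within a bounded distance to the left of it,
without overlap. The suffix starting at that occurrence is
$s_{i+1}=s_iaus_i$ for some $u$. After $L-1$ steps we have the required
suffix.

Call a word of length at least $K$ \emph{legal} if its factors of length
$K$ are factors of $\Omega$.

\smallskip\noindent
\emph{Step 2: legal words in subgroups.}
Let $e$ be a word of length at least $K$ that is idempotent in $S$. We
show by induction on $|w|$ that $e\in ewS$ whenever $ew$ is legal. This
is clear for empty $w$. Suppose that $ewa$ is legal and $e=ewq$ with
$q\in S$. By Step~1, $ew=p\,\varphi(Z_L)$ for a possibly empty word $p$.
Put $\varphi(y)=qp$. In $S$,
\[
p\,\varphi\bigl(Z_L(yZ_L)^d\bigr)=(ewq)^dew=ew.
\]
Thus~\eqref{eq:prolong} gives $ew=ew\,\varphi(\poly t)$. By
distributivity, $\varphi(\poly t)\in aS$. Hence $e\in ewaS$.

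Consequently, every legal word $ewe$ is right invertible in the monoid
$eSe$. Its $d$th power is a right invertible idempotent, and so equals
$e$. Thus $ewe$ lies in the group of units of $eSe$, which is locally
finite by Lemma~\ref{lem:groups}.

\smallskip\noindent
\emph{Step 3: introducing idempotents.}
By recurrence, $\Omega$ has a factor $k=\psi(Z_M)$ with $\psi$
nonerasing and $f=\psi(x_1)$ of length $K$. Put $k_j=\psi(V_j)$, so that
$k=k_1+\cdots+k_s$ in $S$. Each factor of $k_j$ of length $K$ lies in
some $f\psi(x_i)f$ with $i\geq2$, and this is a factor of $k$. Also, $k$
and $k_j$ begin and end with $f$. Replacing an occurrence of $k$ by
$k_j$ therefore preserves legality. Write $k_j=\alpha_je_j\beta_j$,
where $e_j$ is a $d$th power of length at least $K$. It is idempotent in
$S$.

Write $\Omega=g_0kg_1kg_2\cdots$ with $|g_i|\leq G$ for all $i$. For
each $\delta\geq1$ and each $j$, the legal words
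\[
e_j\beta_jg\alpha_je_j\qquad\text{with }|g|\leq\delta(|k|+G)
\]
generate a finite group by Step~2. Choose $\Lambda(\delta)$ so that all
elements of these groups are represented by words of length at most
$\Lambda(\delta)$. Put
\[
\ell(\delta)=\Lambda(\delta)+\max_j|k_j|+1,
\]
take $h$ from Brown's lemma, and let $w=kg_1k\cdots g_{h-1}k$.

\smallskip\noindent
\emph{Step 4: the word $w$ is reducible.}
For each $\chi\colon\{1,\ldots,h\}\to\{1,\ldots,s\}$, obtain $w_\chi$ by
replacing the $i$th displayed copy of $k$ with $k_{\chi(i)}$, for all
$i$. Then $w=\sum_\chi w_\chi$ in $S$. Given $\chi$, choose
$\ell(\delta)$ positions of one colour $j$ with consecutive differences
at most $\delta$. Obtain $w'_\chi$ from $w$ by making the replacements
only at these positions. Since $k_i\leq k$ for all $i$, we have
$w_\chi\leq w'_\chi\leq w$. Hence $w=\sum_\chi w'_\chi$.

The word $w'_\chi$ is legal. Its segment from the first to the last
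chosen position is equal in $S$ to $\alpha_j\gamma\beta_j$, where
$\gamma$ lies in one of the finite groups of Step~3. This segment is
thus represented by a word of length less than $\ell(\delta)$. The
corresponding segment of $w$ has length at least $\ell(\delta)$, and the
two words agree elsewhere. So each $w'_\chi$ is equal in $S$ to a word
shorter than $w$. Therefore $w$ is reducible, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zimin}]
If some Zimin word is not minimal for $R$, then
Lemmas~\ref{lem:prolong}--\ref{lem:groups} and
Proposition~\ref{prop:locfin} place $R$ in a finitely based locally
finite variety. The other implication is~\cite[Theorem~1.1]{RYZ26}.
\end{proof}

\section{Orders six and seven and the classification}\label{sec:class}

\begin{proposition}\label{prop:negative}
The variety $\WW_n^\tau$ is not inherently nonfinitely based for
$n\leq5$. If $0\in\tau$, neither is $\Avar_6^\tau$.
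\end{proposition}
\begin{proof}
Constants contribute only finitely many extra generators. So it is
enough to put the constant-free reducts of the generating algebras into
one finitely based locally finite variety.

By Proposition~\ref{prop:sapir}, all semigroups of order at most five
lie in one finitely based locally finite variety $\mathcal P$. The
semirings with both reducts in $\mathcal P$ form a finitely based
variety. It is locally finite, since a finitely generated member is
additively generated by finitely many products; compare
\cite[Section~2]{JRZ22}. This proves the first assertion.

Now consider the six-element ai-semirings with $0$. By
Proposition~\ref{prop:sapir}, those whose multiplicative reduct is
neither $A_2^1$ nor $B_2^1$ satisfy a common identity $Z_m\approx v$
with $v\ne Z_m$. As before, we may assume
$\cont(v)\subseteq\cont(Z_m)$. Put
\[
V=Z_{m+1}\,x_{m+2}\,v\,x_{m+1}\,Z_m\,x_{m+3}\,Z_{m+2}.
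\]
This is $Z_{m+3}$ with one copy of $Z_m$ replaced by $v$. So
$V\ne Z_{m+3}$, and these semirings satisfy $V\approx Z_{m+3}$.

Take a valuation in one of the remaining semirings. If
$x_1,\ldots,x_m$ all have value $1$, then $V=Z_{m+3}$. Otherwise $Z_m$
has a value $s\ne1$. Suppose that $V\ne0$. The word $V$ begins and ends
with $Z_m$ and has the factors $Z_mx_jZ_m$ for $j=m+1,m+2,m+3$.
By~\eqref{eq:sandwich}, $V=s$ and $sx_js=s$ for these $j$, whence
$Z_{m+3}=s$. Thus $V$ always equals $0$ or $Z_{m+3}$. Since $0$ is the
least element, $V\absorb Z_{m+3}$ holds.

The word $Z_{m+3}$ is therefore not minimal for the product of all
six-element ai-semirings with $0$. Apply Theorem~\ref{thm:zimin}.
\end{proof}

\begin{proposition}\label{prop:positive}
If $0\notin\tau$, then $\Avar_6^\tau$ is inherently nonfinitely based.
If $0\in\tau$, then so are $\Avar_7^\tau$ and $\VV_6^\tau$.
\end{proposition}
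\begin{proof}
By~\cite[Proposition~7.1]{WW26}, which rests on~\cite{DGV25}, the
product $R=\overline{\mathcal A_2^1}\times\mathcal B_2^1$ of two
six-element ai-semirings with identity is inherently nonfinitely based
without constants. This covers $\tau=\varnothing$. For $m\geq2$, take an
infinite finitely generated ai-semiring $B$ satisfying the identities of
$R$ in at most $m+1$ variables.

Let $B^\sharp$ consist of the maps $y\mapsto y$, $y\mapsto yb$ and
$y\mapsto y+yb$ on $B$, for $b\in B$. Under pointwise addition and
composition from left to right, it is a finitely generated ai-semiring
with $1$. It is infinite, because $B$ is additively generated by the
images of its generators under these maps. Take an $m$-variable identity
of $R$ in the signature with $1$. Replace each variable $x$ by $1$, $x$
or $1+x$, multiply on the left by a new variable, and expand. The result
is a constant-free identity of $R$ in at most $m+1$ variables, so it
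holds in $B$. Hence the original identity holds in $B^\sharp$. This
covers $\tau=\{1\}$.

An identity $\poly f\approx\poly g$ holds in a semiring $S^0$ exactly
when, for every $Y$, the polynomials $\poly f|W_Y$ and $\poly g|W_Y$ are
both empty, or are both nonempty and equal in $S$. Therefore $B^0$, for
$\tau=\{0\}$, and $(B^\sharp)^0$, for $\tau=\{0,1\}$, satisfy the
$m$-variable identities of $R^0$. As $R^0$ embeds in
$(\overline{\mathcal A_2^1})^0\times(\mathcal B_2^1)^0$, the variety
$\Avar_7^\tau$ is inherently nonfinitely based.

Finally, let $0\in\tau$, and let $C$ be an infinite finitely generated
semigroup satisfying the $m$-variable identities of $A_2^1$. Adjoin an
identity and a zero $\infty$ to $C$. The resulting monoid $C'$ satisfies
the $m$-variable monoid identities of $A_2^1$, since their two sides
have equal content and they remain true when letters are erased. Give
$C'$ the constant addition $x+y=\infty$, and form the $\tau$-semiring
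$(C')^0$.

Let $\poly f\approx\poly g$ be an $m$-variable identity of $\VV_6^\tau$.
As in Step~1 of Proposition~\ref{prop:small}, the polynomials
$\poly f|W_Y$ and $\poly g|W_Y$ are both empty, are both words, or both
have at least two summands. In the last case both equal $\infty$ in
$C'$. In the second case the two words are equal in $\VV_6^\tau$. This
variety contains the semiring of endomorphisms of a three-element chain
that fix its least element, whose multiplicative reduct is $A_2^1$
\cite[Section~3.2]{GV23}. So the words are equal in $C'$. Hence
$(C')^0$ satisfies $\poly f\approx\poly g$, and $\VV_6^\tau$ is
inherently nonfinitely based.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=1$ the variety is trivial. The other finitely based cases are
Proposition~\ref{prop:small}. In all remaining cases,
Lemma~\ref{lem:padding} shows that $\XX_n^\tau$ is generated by a finite
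algebra and contains $S_7$ if $0\notin\tau$, and $S_7^0$ if $0\in\tau$.
Theorem~\ref{thm:absolute} now gives~(1) and~(2). The varieties increase
with $n$, and $\Avar_n^\tau\subseteq\VV_n^\tau\subseteq\WW_n^\tau$. So
Propositions~\ref{prop:negative} and~\ref{prop:positive} give~(3).
\end{proof}

\begin{remark}
Parts~(1) and~(2) of Theorem~\ref{thm:main} remain true if the
generators are required to have commutative multiplication. The
semirings $S_7$ and $S_7^0$ have this property. So do the algebras used
in Section~\ref{sec:small} to count summands and to recognize types, and
the remaining verifications there concern one generator at a time. No
such claim is made for part~(3).
\end{remark}

\end{document}
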